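\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PD}{\partial}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Grad}{Grad}

\title[Scatterers with an unknown coating]{Inverse electromagnetic scattering with a single far-field pattern and an arbitrary unknown surface impedance}
\author{Claude}
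\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that the electric far-field pattern of one plane wave determines a convex polyhedral scatterer even when its absorbing surface impedance is an unknown bounded measurable complex function. The same data determine the convex hull of an arbitrary polyhedron. Apart from one symmetric configuration, they determine the shape among non-convex polyhedra whose plane sections have no holes. These results extend to distant point sources, to a class of Herglotz waves and, for plane waves, to several classes of curved scatterers. The proofs use a quadratic identity that eliminates the impedance, and a reflection principle for this identity. Some restriction on the shape is necessary: we construct uncountably many Lipschitz scatterers with the far-field pattern of a ball.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

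Let $D\subset\Rb^3$ be a nonempty bounded open set with Lipschitz boundary and connected exterior, and let $\nu$ be its outward unit normal. A thin absorbing coating on $\PD D$ is described by an impedance function
\begin{equation}\label{lambda}
\lambda\in L^\infty(\PD D;\Cb),\qquad \operatorname{ess\,inf}\re\lambda>0 .
\end{equation}
We call $(D,\lambda)$ a \emph{scatterer}. An incident field with wave number $k>0$ gives rise to total fields $E=E^{in}+E^{sc}$ and $H=H^{in}+H^{sc}$, where
\begin{align}
&\nabla\times E^{sc}-ikH^{sc}=0,\quad \nabla\times H^{sc}+ikE^{sc}=0\quad\text{in }\Rb^3\setminus\overline D,\label{maxwell}\\
&\lim_{|x|\to\infty}\left(H^{sc}\times x-|x|E^{sc}\right)=0,\label{rad}\\
&\nu\times(\nabla\times E)+i\lambda\,\nu\times(\nu\times E)=0\quad\text{on }\PD D.\label{bc}
\end{align}
The scattered fields are locally in $H(\mathrm{curl})$ up to the boundary and have tangential traces in $L^2(\PD D)$. The forward problem is treated in \cite{CCM,CK,Monk}; we only use that $(E,H)$ is a solution. The electric far-field pattern $E^\infty$ is defined by
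\[
E^{sc}(x)=\frac{e^{ik|x|}}{|x|}\left(E^\infty(\widehat x)+O(|x|^{-1})\right),\qquad \widehat x=x/|x|\in\Sb^2 .
\]
It is a tangential field, and the magnetic pattern is $H^\infty=\widehat x\times E^\infty$. The dot product on $\Cb^3$ is always the bilinear one.

The inverse problem studied here is to find $D$ from $E^\infty$ for one incident field, when nothing is known about $\lambda$ except \eqref{lambda}. The incident field is of one of the following types, with $H^{in}=(ik)^{-1}\nabla\times E^{in}$.
\begin{enumerate}
\item \textbf{Plane waves:} $E^{in}=p\,e^{ikx\cdot d}$ with $d\in\Sb^2$, $p\in\Cb^3\setminus\{0\}$ and $p\cdot d=0$. We write $h:=d\times p$. The wave is \emph{linearly polarized} if $p$ is a complex multiple of a real vector.
\item \textbf{Point source waves:} $E^{in}=\nabla\times(\Phi(x,y)a)$, where $a\in\Cb^3\setminus\{0\}$ and $\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$. For each scatterer under consideration we require
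\begin{equation}\label{far}
\dist(y,D)>\diam D .
\end{equation}
\item \textbf{Herglotz waves:} $E^{in}=\int_{\Sb^2}e^{ikx\cdot\theta}a(\theta)\,\D s(\theta)$ with a tangential $C^1$ kernel $a$. We require that at most one pair $\pm n\in\Sb^2$ satisfies
\begin{equation}\label{kernel}
\big(n\cdot a(\theta)\big)\big(n\cdot(\theta\times a(\theta))\big)=0\quad\text{for all }\theta\in\Sb^2\text{ with }\theta\perp n .
\end{equation}
For example, no $n$ satisfies \eqref{kernel} if $a=b+i\theta\times b$, where $b$ is a real tangential field with finitely many zeros.
\end{enumerate}

A scatterer is \emph{polyhedral} if $\PD D$ lies in finitely many planes. A compact set $K$ is \emph{hole-free} if $\Pi\setminus K$ is connected for every plane $\Pi$. Convex sets are hole-free. So are finite unions of disjoint compact convex sets, and prisms over simple polygons, such as L-shaped and U-shaped blocks. The main result is the following.

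\begin{theorem}\label{main}
Let $(D_1,\lambda_1)$ and $(D_2,\lambda_2)$ be polyhedral scatterers such that
\begin{equation}\label{equal}
E_1^\infty(\widehat x)=E_2^\infty(\widehat x)\quad\text{for all }\widehat x\in\Sb^2
\end{equation}
for one incident field from the above list.
\begin{enumerate}[\rm(i)]
\item We have $\conv D_1=\conv D_2$. In particular, $D_1=D_2$ if both are convex.
\item Suppose that $\overline{D_1}$ and $\overline{D_2}$ are hole-free. For a linearly polarized plane wave, suppose also that at most one plane of symmetry of $\conv D_1$ is parallel to $p$ or to $h$. Then $D_1=D_2$.
\item If $D_1=D_2$ and the restrictions of $\lambda_1,\lambda_2$ to some set of full surface measure are continuous, then $\lambda_1=\lambda_2$ almost everywhere.
\end{enumerate}
\end{theorem}

For plane waves the scatterers need not be polyhedral. Call $D$ \emph{regular} if the restriction of $\nu$ to some subset of $\PD D$ of full measure is continuous. All piecewise $C^1$ scatterers and all convex scatterers are regular. A \emph{patch} is a nonempty, connected, relatively open subset of $\PD D$. It is \emph{flat} if it lies in a plane, and \emph{analytic} if it is a real-analytic surface.

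\begin{theorem}\label{curved}
Let $(D_1,\lambda_1)$ and $(D_2,\lambda_2)$ be regular scatterers that satisfy \eqref{equal} for one plane wave.
\begin{enumerate}[\rm(i)]
\item If all analytic patches of $\PD D_1$ and $\PD D_2$ are flat, then assertions {\rm(i)--(iii)} of Theorem \ref{main} hold.
\item Suppose that, for $j=1,2$, there is no analytic patch of $\PD D_j$ on which $\lambda_j$ agrees almost everywhere with a real-analytic function. Then $D_1=D_2$.
\item Suppose that the wave is not linearly polarized, that $D_1$ and $D_2$ are convex, and that neither boundary has an analytic patch of positive Gaussian curvature. Then $D_1=D_2$.
\end{enumerate}
\end{theorem}

Part (ii) covers regular scatterers of any topology with nowhere analytic boundaries. Part (iii) covers, for instance, finite circular cylinders and cones. The last result shows that the assumptions on the shape cannot be dropped altogether.

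\begin{theorem}\label{nonunique}
For every $k>0$ and every linearly polarized plane wave, there are uncountably many scatterers $(D,\lambda)$ with the same far-field pattern and pairwise different domains $D$, all homeomorphic to a ball. One of them is a ball with constant impedance.
\end{theorem}

Theorem \ref{main} builds on the work of Hu, Vashisth and Yang \cite{HVY}, who proved uniqueness for two convex polyhedra carrying the same constant impedance $\lambda>0$. In that setting they do not need our conditions on the source point and the Herglotz kernel. General perfectly conducting polyhedra were treated by reflection arguments in \cite{Liu,LYZ}. Diao, Liu, Zhang and Zou \cite{DLZZ} admitted variable impedances for Maxwell's equations, under a priori conditions involving the dihedral angles and series expansions of the impedance at the edges. Theorem \ref{main} has no conditions of this kind.

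For the acoustic problem we refer to \cite{AR,CY,HV}. The closest recent work is that of Diao, Liu and Tao \cite{DLT}. They show that one acoustic plane wave determines a general polyhedron with piecewise constant impedance. For a bounded measurable impedance that is \emph{real} and positive in our normalization, they determine the convex hull \cite[Theorem 1.3]{DLT}. Their proof eliminates the impedance through the relation $\PD_\nu|u|^2=0$ and then continues this relation along the planes of the faces, as is done with the boundary condition in \cite{CY,HVY}. We follow this plan with a different relation, namely the bilinear orthogonality of the tangential parts of $E$ and $H$. It holds for complex $\lambda$, for which the acoustic analogue of Theorem \ref{main} is false (Remark \ref{acoustic}). Non-analyticity of the boundary or of the impedance was used for scalar equations in \cite{HNS} and \cite{DLT2}, respectively. Acoustic counterexamples with one plane wave, obtained by methods other than ours, appear in \cite{DLT,WY}.

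We do not know whether Theorem \ref{main}(ii) holds for all polyhedra. Remark \ref{open} describes what is missing.

The paper is arranged as follows. The impedance is eliminated in \S\ref{sec:elim}, and the resulting identity is analysed on unbounded planes in \S\ref{sec:planes}. In \S\ref{sec:refl} we prove a reflection principle for it. Theorems \ref{main} and \ref{curved} are proved in \S\ref{sec:unique}, and Theorem \ref{nonunique} in \S\ref{sec:non}.

\section{Elimination of the Impedance}\label{sec:elim}

Fix a scatterer and an incident field, and write $E_T=E-(\nu\cdot E)\nu$. Condition \eqref{bc} reads
\begin{equation}\label{bc2}
\nu\times H=\eta E_T,\qquad \eta:=\lambda/k .
\end{equation}
Hence $H_T=\eta E_T\times\nu$ and $E_T\cdot H_T=0$, whatever $\lambda$ may be. We therefore introduce the quadratic form
\begin{equation}\label{Q}
Q(x,n):=(n\cdot n)\big(E(x)\cdot H(x)\big)-\big(n\cdot E(x)\big)\big(n\cdot H(x)\big),\qquad n\in\Rb^3,
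\end{equation}
for which $Q(x,\nu)=E_T\cdot H_T$.

\begin{lemma}\label{nonzero}
There is no patch on which $E_T=0$ almost everywhere. Moreover, $E^{sc}\not\equiv0$.
\end{lemma}

\begin{proof}
If $E_T=0$ on a patch, then $H_T=0$ there by \eqref{bc2}. The extension of $(E,H)$ by zero solves Maxwell's equations across the patch, so $E\equiv0$ by analyticity. Thus $E^{sc}=-E^{in}$. This is impossible for a point source, because $E^{sc}$ is smooth at $y$. It is impossible in the other cases because an entire radiating solution vanishes.

If $E^{sc}\equiv0$, then $\re(E\times\overline H)$ is smooth and divergence-free near $\overline D$. By \eqref{bc2} its flux through $\PD D$ is $-\int_{\PD D}\re\eta\,|E_T|^2\,\D s$. Hence $E_T=0$, contrary to the first assertion.
\end{proof}

A compact set $K$ with connected complement is called \emph{admissible} if the restriction of $(E^{sc},H^{sc})$ to the exterior of a large ball extends to a solution of Maxwell's equations in $\Rb^3\setminus K$. For such a set, let $G$ be the unbounded component of $\Rb^3\setminus(K\cup\overline D)$ and put
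\[
S(K):=\PD G\setminus K\subset\PD D .
\]
The extended fields agree with the original ones in $G$. When $K$ is given, $E$, $H$ and $Q$ refer to the extended total fields.

\begin{lemma}\label{exposed}
Let $K$ be admissible and $S=S(K)$.
\begin{enumerate}[\rm(i)]
\item The set $S$ is relatively open in $\PD D$ and relatively closed in $\Rb^3\setminus K$. Near each point of $S$, the set $G$ coincides with $\Rb^3\setminus\overline D$.
\item Almost everywhere on $S$, the extended fields satisfy \eqref{bc2} and $Q(x,\nu(x))=0$.
\item If $S=\emptyset$, then $D\subset K$.
\item If $K$ is hole-free and $\nu=\pm\e$ almost everywhere on $S$ for a fixed vector $\e$, then $D\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\PD D$ is Lipschitz, each point of $S$ has a neighborhood $V$ disjoint from $K$ such that $V\setminus\overline D$ is connected. This set meets $G$ and is therefore contained in $G$. This gives (i), and (ii) follows by taking traces from $G$. If $D\not\subset K$, a path in $\Rb^3\setminus K$ from $G$ to a point of $D$ must meet $\PD G$. This proves (iii).

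In (iv), $S$ is locally a Lipschitz graph with constant gradient, hence locally a plane orthogonal to $\e$. Suppose that $S\neq\emptyset$, and let $\Pi$ be one of these planes. Then $S\cap\Pi$ is nonempty, bounded, and both open and closed in $\Pi\setminus K$. But $\Pi\setminus K$ is connected and unbounded. Hence $S=\emptyset$, and (iii) applies.
\end{proof}

A plane $\Pi$ meeting $\overline D$ will be called an \emph{impedance plane} if, on the part of $\Pi$ outside a large ball,
\begin{equation}\label{impplane}
E_T\cdot H_T\equiv0\qquad\text{and}\qquad E_T\not\equiv0 .
\end{equation}
Here the tangential parts are taken with respect to $\Pi$.

\begin{lemma}\label{flat}
If $K$ is admissible and hole-free, then every flat patch contained in $S(K)$ lies in an impedance plane.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane of the patch. The fields are real-analytic on $\Pi\setminus K$, with the source point removed if necessary, and this set is connected. So \eqref{impplane} follows from Lemmas \ref{exposed}(ii) and \ref{nonzero}.
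\end{proof}

\section{Impedance Planes}\label{sec:planes}

In this section $\Pi$ is an impedance plane. We choose coordinates such that $\Pi=\{x_3=0\}$ and $0\in\overline D$, and put $\nu=\e_3$. To a pair $(E,H)$ we attach the matrix
\[
M=\begin{pmatrix}E_1&-H_2\\E_2&H_1\end{pmatrix},\qquad \det M=E_T\cdot H_T .
\]
Here and in \S\ref{sec:refl}, subscripts denote Cartesian components. The matrix of the scattered field is $M^{sc}$. The bilinear form $B$ is defined by $\det(M+N)=\det M+B(M,N)+\det N$.

The first part of the next lemma is the Atkinson--Wilcox expansion \cite{Wilcox}.

\begin{lemma}\label{separate}
\begin{enumerate}[\rm(i)]
\item If $\overline D\subset\{|x|<\rho\}$ and $\omega\in\Sb^2$, then $e^{-ikt}M^{sc}(t\omega)$ extends holomorphically to $\{t\in\Cb:|t|>\rho\}$ and is $O(1/t)$ at infinity.
\item Let $f_0,f_1,f_2$ be meromorphic at $\infty$ and let $\mu>0$. If $f_0+e^{i\mu t}f_1+e^{2i\mu t}f_2=0$ for all large $t>0$, then $f_0=f_1=f_2=0$.
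\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Green's representation formula, each entry of $M^{sc}$ is a superposition of $\Phi(\cdot,z)$ and its first derivatives in $z$, with $|z|=\rho$. We have $|t\omega-z|=t(1-2\omega\cdot z/t+\rho^2/t^2)^{1/2}$, and the bracket vanishes only when $|t|=\rho$. Hence $|t\omega-z|-t$ and $t/|t\omega-z|$ are holomorphic in $|t|>\rho$, including at $\infty$. The assertion follows.

(ii) Fix $\phi\in\Rb$. The function $f_0+e^{i\phi}f_1+e^{2i\phi}f_2$ vanishes at $t=(\phi+2\pi j)/\mu$ for all large integers $j$. Being meromorphic at $\infty$, it vanishes identically. Now take three different values of $e^{i\phi}$.
\end{proof}

\subsection{Plane waves}
For a plane wave, the nonlinear condition \eqref{impplane} either fixes the direction of $\Pi$ or implies a linear condition with constant coefficients.

\begin{lemma}\label{planewave}
Let $E^{in}$ be a plane wave. Then $(\nu\cdot p)(\nu\cdot h)=0$. If the wave is not linearly polarized, this forces $\nu=\pm d$. If it is linearly polarized, then on $\Pi$, outside a ball,
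\begin{equation}\label{linear}
M^{sc}v\equiv0\qquad\text{or}\qquad w^{\top}M^{sc}\equiv0
\end{equation}
for a constant unit vector $v$ or $w$ in $\Rb^2$.
\end{lemma}

\begin{proof}
Let $M_0$ be the matrix of $(p,h)$. On a ray $x=t\omega$ in $\Pi$ with $\omega\ne d$, we have
\[
\det\big(M_0+e^{i\mu t}\,e^{-ikt}M^{sc}(t\omega)\big)=0,\qquad \mu=k(1-\omega\cdot d)>0,
\]
for large $t$. By Lemma \ref{separate} and continuity,
\begin{equation}\label{three}
\det M_0=0,\quad B(M_0,M^{sc})=0,\quad \det M^{sc}=0\qquad\text{on }\Pi\cap\{|x|>\rho\}.
\end{equation}
Since $p\cdot h=0$, we have $\det M_0=-(\nu\cdot p)(\nu\cdot h)$. If the wave is not linearly polarized, then $\re p$ and $\im p$ span $d^\perp$, and so do $\re h$ and $\im h$. Hence $\nu=\pm d$.

Otherwise we may multiply the fields by a constant so that $p$ is real. The orthogonal vectors $p$ and $h$ are not both normal to $\Pi$, so $M_0$ is real of rank one. Choose orthonormal bases $(v,v')$ and $(w,w')$ of $\Rb^2$ such that $M_0$ is a multiple of $w'v'^{\top}$. The last two relations in \eqref{three} become
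\[
w^\top M^{sc}v=0,\qquad (w'^\top M^{sc}v)(w^\top M^{sc}v')=0 .
\]
The set $\Pi\cap\{|x|>\rho\}$ is connected, so one of the two analytic factors vanishes identically. This is \eqref{linear}.
\end{proof}

\subsection{Point source waves}
Now the incident and scattered fields have the same phase at infinity. We separate them by continuation around a complex branch point, which turns the incident field into an incoming one.

\begin{lemma}\label{dipole}
If $E^{in}$ is a point source wave satisfying \eqref{far}, then $a\times\nu=0$.
\end{lemma}

\begin{proof}
With $z=x-y$ and $R=|z|$,
\begin{equation}\label{dip}
E^{in}=\frac{e^{ikR}(ikR-1)}{4\pi R^3}\,z\times a,\qquad
H^{in}=\frac{e^{ikR}}{4\pi ikR^5}\big(R^2\alpha(R)\,a+\beta(R)(a\cdot z)z\big),
\end{equation}
where $\alpha(R)=k^2R^2+ikR-1$ and $\beta(R)=3-3ikR-k^2R^2$. Let $M^+$ be the matrix of this pair, and let $M^-$ be obtained by replacing $R$ with $-R$.

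Choose $\rho$ with $\diam D<\rho<|y|$, and consider a line $x=t\omega$ in $\Pi$ that misses $y$. On it, $R^2=t^2-2t\,\omega\cdot y+|y|^2$ has two simple complex zeros of modulus $|y|$. Continue the identity $\det(M^++M^{sc})=0$, starting from large $t>0$, along a loop in $\{|t|>\rho\}$ around one of these zeros. The sign of $R$ changes, while $M^{sc}$ is single-valued by Lemma \ref{separate}(i). Hence $\det(M^-+M^{sc})=0$ for large $t>0$.

Since $e^{ikt}M^-$ is meromorphic at $\infty$, Lemma \ref{separate}(ii) gives $\det M^-=B(M^-,M^{sc})=0$. Traversing the loop again and varying $\omega$, we obtain
\begin{equation}\label{pm}
\det M^+=0,\qquad B(M^\pm,M^{sc})=0
\end{equation}
on $\Pi$ outside a ball. As $E^{in}\cdot H^{in}=0$, the first relation and analyticity show that either $\nu\cdot H^{in}$ or $\nu\cdot E^{in}$ vanishes identically there.

Suppose that $\nu\cdot H^{in}\equiv0$. The quantity $z\cdot\nu$ is constant on $\Pi$, so the term of order $R^4$ in the bracket of \eqref{dip} gives $a\cdot\nu=0$. Then $a\cdot z\not\equiv0$ on $\Pi$, and hence $z\cdot\nu=0$. Thus $a$ and $z$ are tangential, and the first columns of $M^\pm$ vanish. By \eqref{pm},
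\[
R^2\alpha(\pm R)\,(a\cdot E^{sc})+\beta(\pm R)(a\cdot z)(z\cdot E^{sc})=0 .
\]
Since $\alpha(R)\beta(-R)-\alpha(-R)\beta(R)=4ik^3R^3\ne0$, we get $a\cdot E^{sc}=z\cdot E^{sc}=0$. The vectors $a$ and $z$ are linearly independent on a dense subset of $\Pi$. So $E_T^{sc}=E^{in}_T=0$, which contradicts \eqref{impplane}.

Therefore $\nu\cdot E^{in}\equiv0$, that is, $z\cdot(a\times\nu)=0$ on $\Pi$. This implies $a\times\nu=0$.
\end{proof}

\subsection{Herglotz waves}

\begin{lemma}\label{herglotz}
If $E^{in}$ is a Herglotz wave with a $C^1$ kernel, then \eqref{kernel} holds with $n=\nu$.
\end{lemma}

\begin{proof}
For a unit vector $\omega\perp\nu$, write $E^{in}(t\omega)=\int_{-1}^1e^{ikts}m(s)\,\D s$, where $m(s)$ is $2\pi$ times the mean of $a$ over the circle $\theta\cdot\omega=s$. The function $m$ is absolutely continuous. Integration by parts and the Riemann--Lebesgue lemma give
\[
E^{in}(t\omega)=\frac{2\pi}{ikt}\big(e^{ikt}a(\omega)-e^{-ikt}a(-\omega)\big)+o(1/t).
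\]
The same holds for $H^{in}$ with the kernel $\theta\times a(\theta)$. To this order the scattered field contributes only to the coefficient of $e^{ikt}$. Hence
\[
0=t^2E_T\cdot H_T=c_+e^{2ikt}+c_0+c_-e^{-2ikt}+o(1),
\]
where $c_-$ is a nonzero constant times the left side of \eqref{kernel} at $n=\nu$, $\theta=-\omega$. All three coefficients must vanish.
\end{proof}

Lemmas \ref{planewave}--\ref{herglotz} have the following consequence.

\begin{corollary}\label{parallel}
Unless $E^{in}$ is a linearly polarized plane wave, all impedance planes are parallel to each other.
\end{corollary}

\section{Reflection Principle for Impedance Planes}\label{sec:refl}

For linear polarization, Lemma \ref{planewave} leaves two circles of possible normals. We shall show that all impedance planes then pass through one point. Let $R_\Pi$ denote the reflection in a plane $\Pi$.

\begin{theorem}\label{reflection}
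Let $E^{in}$ be a linearly polarized plane wave and $\Pi$ an impedance plane. If a compact convex set $K$ is admissible, then so is $R_\Pi K$.
\end{theorem}

As in \cite{DL,HVY}, the extension is obtained from an odd reflection and the integration of ordinary differential equations. Here we integrate from infinity, which allows $\Pi$ to cut through $K$. For a compact convex set $L$, let $\mathcal X(L)$ be the space of solutions of $\Delta u+k^2u=0$, defined outside some ball, that extend as solutions to $\Rb^3\setminus L$. This space is closed under differentiation.

\begin{lemma}\label{ode}
Let $u$ solve the Helmholtz equation outside a ball. Let $b\in\Rb^3$ and $c\in\Cb$, not both zero. If $g:=b\cdot\nabla u+cu$ belongs to $\mathcal X(L)$, then so does $u$.
\end{lemma}

\begin{proof}
We may assume $b\neq0$. Let $\Omega^\pm$ be the open set of points $x$ for which the half-line $\{x\pm tb:t\ge0\}$ misses $L$. By convexity, $\Omega^+\cup\Omega^-=\Rb^3\setminus L$. For $x\in\Omega^\pm$ define
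\[
u^\pm(x):=e^{cs}u(x+sb)-\int_0^se^{ct}g(x+tb)\,\D t,\qquad \pm s\text{ large}.
\]
The right side does not depend on $s$ and solves the Helmholtz equation in $x$. On lines parallel to $b$ that miss a large ball, $u^+=u^-=u$. The set $\Omega^+\cap\Omega^-=\Rb^3\setminus(L+\Rb b)$ is connected, so $u^+=u^-$ on all of it. Together, $u^+$ and $u^-$ give the required extension.
\end{proof}

\subsection{Proof of Theorem \ref{reflection}}
Use the coordinates of \S\ref{sec:planes} and put $\mathcal X=\mathcal X(R_\Pi K)$. In this proof $E$ and $H$ stand for the scattered fields. Let $u$ be a constant linear combination of their components that vanishes on $\Pi$ outside a ball. Then $u+u\circ R_\Pi$ has zero Cauchy data there, so $u=-u\circ R_\Pi$ outside a ball. Since $u\in\mathcal X(K)$, it follows that $u\in\mathcal X$. We distinguish the two alternatives in \eqref{linear}.

Case (i): $M^{sc}v\equiv0$. Then $u_1=v_1E_1-v_2H_2$ and $u_2=v_1E_2+v_2H_1$ belong to $\mathcal X$. Maxwell's equations give
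\[
\PD_1u_1+\PD_2u_2=(ikv_2-v_1\PD_3)E_3,\qquad \PD_1u_2-\PD_2u_1=(ikv_1-v_2\PD_3)H_3 .
\]
So $E_3,H_3\in\mathcal X$ by Lemma \ref{ode}. Moreover,
\[
(\PD_3^2+k^2)E_1=\PD_1\PD_3E_3+ik\PD_2H_3,\qquad(\PD_3^2+k^2)E_2=\PD_2\PD_3E_3-ik\PD_1H_3 .
\]
Applying Lemma \ref{ode} to the factors $\PD_3\pm ik$, we obtain $E_1,E_2\in\mathcal X$.

Case (ii): $w^\top M^{sc}\equiv0$. After a rotation about the $x_3$-axis we have $w=(1,0)^\top$, so $E_1,H_2\in\mathcal X$. The identities
\[
\PD_1E_3=\PD_3E_1-ikH_2,\qquad \PD_2E_2=-\PD_1E_1-\PD_3E_3
\]
and Lemma \ref{ode} give first $E_3\in\mathcal X$ and then $E_2\in\mathcal X$.

In both cases $E$, and hence $H=(ik)^{-1}\nabla\times E$, extends to $\Rb^3\setminus R_\Pi K$. Maxwell's equations persist by analyticity.\hfill$\Box$

\subsection{A common point of the impedance planes}
Let $K_0$ be the intersection of all admissible compact convex sets. This is the convex scattering support of Kusiak and Sylvester \cite{KS}, and the proof that it is nonempty follows their argument.

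\begin{corollary}\label{center}
Let $E^{in}$ be a linearly polarized plane wave. Then $K_0$ is nonempty and symmetric in every impedance plane. There is a point $x^*\in K_0$ that lies on every impedance plane.
\end{corollary}

\begin{proof}
Let $K$ and $K'$ be admissible and convex. A point outside $K\cup K'$ lies in two open half-spaces missing $K$ and $K'$ respectively, and their intersection is convex and unbounded. Thus $\Rb^3\setminus(K\cup K')$ is connected. The two extensions agree on this set, so $K\cap K'$ is admissible. The empty set is not admissible, because $E^{sc}$ is radiating and nonzero. By compactness, $K_0\neq\emptyset$.

The symmetry follows from Theorem \ref{reflection}. Let $x^*$ be the center of the smallest closed ball containing $K_0$. It belongs to the convex set $K_0$ and is fixed by every symmetry of $K_0$.
\end{proof}

\section{Applications to Uniqueness}\label{sec:unique}

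The uniqueness proofs rest on the following statement about a single scatterer.

\begin{lemma}\label{contain}
Let $D$ be regular, and let $K$ be admissible and hole-free. Suppose that the union of the flat patches contained in $S=S(K)$ is dense in $S$. If all impedance planes are parallel, or if $K$ is convex, then $D\subset K$.
\end{lemma}

\begin{proof}
By Lemma \ref{flat}, these patches lie in impedance planes. Suppose that all impedance planes are orthogonal to a unit vector $\e$. By density and regularity, $\nu=\pm\e$ almost everywhere on $S$. Lemma \ref{exposed}(iv) gives $D\subset K$.

By Corollary \ref{parallel}, it remains to treat a convex $K$ and a linearly polarized plane wave. Corollary \ref{center}, density and regularity give a point $x^*\in K$ with
\[
\nu(x)\cdot(x-x^*)=0\qquad\text{for almost every }x\in S .
\]
Suppose that $D\not\subset K$. Choose an affine function $\ell$ that is negative on $K$ and positive somewhere in $D$. Put $\ell_+=\max(\ell,0)$ and $X(x)=\ell_+(x)^2(x-x^*)$. This $C^1$ field vanishes near $K$, and
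\[
\nabla\cdot X=3\ell_+^2+2\ell_+\,\big(\ell-\ell(x^*)\big)\ge3\ell_+^2 .
\]
The bounded open set $U=\Rb^3\setminus\overline G$ contains $D$. By Lemma \ref{exposed}(i), its boundary outside $K$ is the Lipschitz surface $S$. The divergence theorem gives the contradiction
\[
0=\int_SX\cdot\nu\,\D s=\int_U\nabla\cdot X\,\D x>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:mainproof}
A polyhedral scatterer $D$ is regular, and its flat patches are dense in $\PD D$. Hence the density hypothesis of Lemma \ref{contain} holds for every admissible $K$. Since $\overline{\conv D}$ is admissible, the lemma gives
\begin{equation}\label{hull}
K_0=\overline{\conv D}.
\end{equation}

(i) By \eqref{equal} and Rellich's lemma, the two scattered fields agree outside a ball. They therefore have the same admissible sets, and \eqref{hull} gives $\conv D_1=\conv D_2$.

(ii) We claim that the impedance planes of each scatterer are parallel. By Corollary \ref{parallel}, only linear polarization has to be considered. In that case an impedance plane is parallel to $p$ or $h$ by Lemma \ref{planewave}. It is a plane of symmetry of $\conv D_1=\conv D_2$ by Corollary \ref{center} and \eqref{hull}. So there is at most one such plane, and the claim follows. Lemma \ref{contain} with $D=D_1$ and $K=\overline{D_2}$ now gives $D_1\subset\overline{D_2}$. Exchanging the indices, we obtain $D_1=D_2$.

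(iii) The two total fields agree outside $\overline{D_1}$, so $(\lambda_1-\lambda_2)E_T=0$ almost everywhere. If $\lambda_1\neq\lambda_2$ on a set of positive measure, the continuity assumption shows that $\lambda_1\neq\lambda_2$ almost everywhere on some patch. This contradicts Lemma \ref{nonzero}.\hfill$\Box$

\subsection{Proof of Theorem \ref{curved}}
The complex equation $Q(x,\nu)=0$ consists of two real equations for the normal. We show that it has only finitely many solutions at most points, which forces the surface to be analytic.

\begin{lemma}\label{analytic}
Let $D$ be regular, $E^{in}$ a plane wave and $K$ admissible. Then every patch in $S(K)$ contains an analytic patch.
\end{lemma}

\begin{proof}
Call a pair of real quadratic forms on $\Rb^3$ \emph{degenerate} if both are divisible by the same real form of degree one or two. By normalizing the common factor, one sees that the degenerate pairs form a closed set. Call a complex form degenerate if its real and imaginary parts form such a pair. This property is preserved under multiplication by complex constants.

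Step 1. We show that $Q(x,\cdot)$ is nondegenerate for some $x\notin K$, and hence on an open set. Suppose the contrary. Letting $|x|\to\infty$ in $e^{-2ikx\cdot d}Q$, we find that $(n\cdot p)(n\cdot h)$ is degenerate.

If the wave is not linearly polarized, this form has no real linear factor. Nor is it a multiple of a real form, since then $\overline p$ would be a multiple of $h$, whereas $p\cdot\overline p\neq0=p\cdot h$. This is a contradiction.

If the wave is linearly polarized, we may take $p=\e_1$, $h=\e_2$ and $d=\e_3$. By Lemma \ref{nonzero} and Rellich's lemma, there is $\theta\in\Sb^2$ with $\theta_1\theta_2\neq0$ and $A:=E^\infty(\theta)\neq0$. Put $C=\theta\times A$. Given $\zeta\in\Cb$ with $|\zeta|=1$, choose $t_j\to\infty$ with $e^{ikt_j(1-\theta_3)}=\zeta$. At $x=t_j\theta$,
\[
e^{-2ikx_3}Q(x,n)=-n_1n_2+t_j^{-1}\zeta L(n)+O(t_j^{-2}),
\]
where
\[
L(n)=(n\cdot n)(C_1+A_2)-n_1(n\cdot C)-n_2(n\cdot A).
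\]
Multiply the imaginary part by $t_j$ and pass to the limit. The pair $(-n_1n_2,\im(\zeta L))$ is then degenerate, so $n_1$ or $n_2$ divides $\im(\zeta L)$. The same factor occurs for two of the values $\zeta=1,i,e^{i\pi/4}$, and it therefore divides $L$. Now
\begin{align*}
L|_{n_1=0}&=C_1n_2^2-A_3n_2n_3+(C_1+A_2)n_3^2,\\
L|_{n_2=0}&=A_2n_1^2-C_3n_1n_3+(C_1+A_2)n_3^2 .
\end{align*}
So $A_2=A_3=0$ or $C_1=C_3=0$. Both are impossible, because $A$ and $C$ are nonzero and orthogonal to $\theta$, and $\theta_1\theta_2\neq0$.

Step 2. We derive separate polynomial equations for the two slopes of the surface. Shrink the given patch so that, in suitable Cartesian coordinates, it is a Lipschitz graph $\Gamma=\{x_3=f(x')\}$. Let $\Fb$ be the field of fractions of the ring of real-analytic functions on the connected set $\Rb^3\setminus K$. The forms $\re Q$ and $\im Q$ are coprime over $\Fb$. Indeed, a common factor would make $Q(x,\cdot)$ degenerate on a dense set, contrary to Step 1.

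Setting $n=(s_1,s_2,-1)$, we obtain two coprime polynomials in $\Fb[s_1,s_2]$. The ideal they generate contains a nonzero polynomial in $s_1$ alone and one in $s_2$ alone. Let $r_1$ and $r_2$ be their monic square-free parts. Collecting denominators, leading coefficients and discriminants, we find a real-analytic function $\varphi\not\equiv0$ on $\Rb^3\setminus K$ with the following property. Where $\varphi\neq0$, the polynomials $r_j(x,\cdot)$ have analytic coefficients and only simple roots, and
\begin{equation}\label{roots}
Q\big(x,(s_1,s_2,-1)\big)=0,\ \ s\in\Rb^2\quad\Longrightarrow\quad r_1(x,s_1)=r_2(x,s_2)=0 .
\end{equation}

Step 3. Suppose first that $\varphi\equiv0$ on $\Gamma$. Not all derivatives of $\varphi$ vanish on $\Gamma$. So some derivative $\psi=\PD^\gamma\varphi$ vanishes on $\Gamma$ while $\nabla\psi\neq0$ at a point of $\Gamma$. Near this point, $\Gamma$ coincides with the analytic surface $\{\psi=0\}$ by invariance of domain.

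Otherwise choose $x^0\in\Gamma$ with $\varphi(x^0)\neq0$ in the set of full measure on which $\nu$ is continuous. By Lemma \ref{exposed}(ii) and \eqref{roots}, almost everywhere near $x^0$ the slope $\PD_jf$ is a root of $r_j(x,\cdot)$ close to one fixed simple root of $r_j(x^0,\cdot)$. The implicit function theorem gives analytic functions $g_j$ with
\[
\PD_jf(x')=g_j(x',f(x')),\qquad j=1,2,
\]
almost everywhere near that point. Thus $f$ is $C^1$ there. Solve the first equation along a segment, and then the second with $x_1$ as a parameter. The analytic dependence of solutions of ordinary differential equations on their data shows that $f$ is analytic.
\end{proof}

We now prove the three parts of Theorem \ref{curved}.

(i) By Lemma \ref{analytic}, the flat patches are dense in $S(K)$ for every admissible $K$. Regularity and this density are the only properties of polyhedra used in \S\ref{sec:mainproof}.

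In (ii) and (iii) it suffices by symmetry to prove $D_1\subset\overline{D_2}$. We take $D=D_1$, $K=\overline{D_2}$ and $S=S(K)$.

(ii) If $S\neq\emptyset$, Lemmas \ref{analytic} and \ref{nonzero} give an analytic patch in $S$ on which $E_T$ has no zeros. Almost everywhere on it, $\lambda_1=k(\nu\times H)\cdot\overline{E_T}/|E_T|^2$, and the right side is real-analytic. This is excluded, so Lemma \ref{exposed}(iii) applies.

(iii) By convexity and the hypothesis, every analytic patch in $S$ has zero Gaussian curvature. Through each point of a dense open subset of such a patch passes a segment of the patch along which $\nu$ is constant \cite[\S5-8]{doCarmo}. Since $K$ is convex, one of the two half-lines prolonging this segment misses $K$. By analyticity, $Q(x,\nu)=0$ on that half-line. Letting $|x|\to\infty$ gives $(\nu\cdot p)(\nu\cdot h)=0$, and hence $\nu=\pm d$. By Lemma \ref{analytic} and regularity, $\nu=\pm d$ almost everywhere on $S$. Lemma \ref{exposed}(iv) completes the proof.\hfill$\Box$

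\subsection{Remarks and Corollaries}
The imaging scheme of \cite[\S5]{HVY} tests whether the scattered field extends to the exterior of a given ball. By \eqref{hull}, the underlying criterion requires neither convexity nor a constant impedance.

\begin{corollary}
Let $(D,\lambda)$ be a polyhedral scatterer, illuminated by one of the incident fields listed in \S1. Then $E^{sc}$ extends to the exterior of a compact convex set $K$ if and only if $D\subset K$.
\end{corollary}

\begin{remark}\label{acoustic}
Under assumption \eqref{lambda}, Theorem \ref{main}(i) fails for the Helmholtz equation with $\PD_\nu u+i\lambda u=0$. Let $r=|x|$ and $u=e^{ikx\cdot d}+\frac{i}{2kr}e^{ikr}$. As $r\to0$,
\[
\im(\overline u\,\nabla u)=-\frac{\widehat x}{4kr^2}+O(1/r).
\]
On the boundary of every sufficiently small cube centered at the origin, the function $\lambda=i\PD_\nu u/u$ therefore satisfies \eqref{lambda}. All these cubes have the far-field pattern $i/(2k)$.
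\end{remark}

\begin{remark}\label{open}
If $\overline{D_2}$ is not hole-free, a face of $D_1$ may cover a pit in $D_2$. The identity $E_T\cdot H_T=0$ is then known only on a bounded part of the plane of this face, and Lemma \ref{flat} is not available. For plane waves, the proof of Theorem \ref{curved}(ii) shows that $\lambda_1$ must be analytic on a dense open subset of the cover, but we have not excluded this possibility. We also leave open whether the symmetry condition in Theorem \ref{main}(ii), the distance condition \eqref{far} and the conditions on the Herglotz kernel can be removed.
\end{remark}

\section{Non-uniqueness for Lipschitz Scatterers}\label{sec:non}

Without regularity, the normal can oscillate between several solutions of $Q(x,n)=0$. We shall find a point on a sphere at which the normal is a positive combination of three other solutions, and then corrugate the sphere near this point. The tool is the Baire category method for differential inclusions; see Bressan and Flores \cite{BF}. We include a proof of the version needed.

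\begin{lemma}\label{baire}
Let $g_1,g_2,g_3$ be continuous $\Rb^2$-valued functions near $0\in\Rb^3$, and let $T(y)$ be the triangle with vertices $g_j(y)$. Let $f_0$ be $C^1$ near $0\in\Rb^2$, with $f_0(0)=0$ and $\nabla f_0(0)$ in the interior of $T(0)$. Then, for every sufficiently small disc $\omega$ centered at $0$, there are uncountably many Lipschitz functions $f$ on $\overline\omega$ with $f=f_0$ on $\PD\omega$ and
\[
\nabla f(y')\in\{g_j(y',f(y')):j=1,2,3\}\quad\text{almost everywhere}.
\]
Their graphs shrink to the origin with $\omega$.
\end{lemma}

\begin{proof}
Fix a small closed ball about the origin on which the triangles are nondegenerate. Let $Y_0$ be the set of Lipschitz functions $f$ on $\overline\omega$ with the following properties: the graph lies in this ball, $f=f_0$ on $\PD\omega$, and on an open set of full measure $f$ is $C^1$ with $\nabla f$ in the interior of $T(y',f)$. For small $\omega$ we have $f_0\in Y_0$. The Lipschitz constants are bounded independently of $\omega$, so all graphs stay close to the origin. Let $Y$ be the closure of $Y_0$ in $C(\overline\omega)$.

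Let $\mu_j[f]$ be the barycentric coordinates of $\nabla f$ in $T(y',f)$. They are affine in $\nabla f$, with coefficients continuous in $(y',f)$. Hence $f\mapsto\mu_j[f]$ is continuous from $Y$ to $L^2(\omega)$ with the weak topology. It follows that $\mu_j[f]\ge0$ on $Y$ and that
\[
I(f):=\int_\omega\Big(1-\sum_{j=1}^3\mu_j[f]^2\Big)\,\D y'
\]
is nonnegative and upper semicontinuous. The zeros of $I$ solve the inclusion.

Take $f\in Y_0$, $0<\tau<1/2$ and a point $z$ of the open set associated with $f$. Put $a_j=(1-\tau)\big(g_j(z,f(z))-\nabla f(z)\big)$. The origin is interior to the convex hull of the $a_j$. So, for $r>0$, the pyramid
\[
\phi(y')=\big(r+\min_j a_j\cdot(y'-z)\big)_+
\]
is supported on a triangle that shrinks homothetically to $z$ as $r\to0$. For small $r<\tau$ we have $f+\phi\in Y_0$ and $\max_j\mu_j[f+\phi]>1-2\tau$ almost everywhere on this triangle. By Vitali's covering theorem, finitely many disjoint triangles of this kind cover $\omega$ up to measure $\tau$. Adding the corresponding pyramids gives $\widetilde f\in Y_0$ with
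\[
0<\|\widetilde f-f\|_\infty<\tau,\qquad I(\widetilde f)\le(4|\omega|+1)\tau .
\]
Thus $Y$ has no isolated points, and each set $\{I<\varepsilon\}$ is open and dense. By Baire's theorem, $\{I=0\}$ is a dense $G_\delta$ in $Y$ and is uncountable.
\end{proof}

\subsection{Proof of Theorem \ref{nonunique}}
We may take $p=\e_1$ and $d=\e_3$. By scaling, it suffices to treat the unit ball at one wave number $\kappa>0$, which will be small. We impose \eqref{bc2} with the constant $\eta=(15+8i)/17$. The Mie series of the scattered field converges in $\Rb^3\setminus\{0\}$, so the fields are analytic across the sphere.

Step 1. We compute the fields on the sphere as $\kappa\to0$. Write $E_r=\widehat x\cdot E$ and $H_r=\widehat x\cdot H$. From \eqref{bc2} and the identity $\Div(\nu\times F)=-\nu\cdot(\nabla\times F)$ we get, on $r=1$,
\begin{equation}\label{div}
\Div E_T=i\kappa\eta^{-1}E_r,\qquad \Div(\nu\times E)=-i\kappa H_r,\qquad \Div H_T=i\kappa\eta H_r .
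\end{equation}
Since the fields are divergence-free, it follows that
\[
(\PD_r+i\kappa\eta^{-1})(r^2E_r)=0,\qquad(\PD_r+i\kappa\eta)(r^2H_r)=0\qquad\text{on }r=1 .
\]
The functions $x\cdot E$ and $x\cdot H$ solve the Helmholtz equation, with incident parts $x_1e^{i\kappa x_3}$ and $x_2e^{i\kappa x_3}$ and radiating scattered parts. Let $P_n$ be the Legendre polynomials, and let $j_n$ and $h_n^{(1)}$ be the spherical Bessel and Hankel functions. Put $\zeta_n(t)=th_n^{(1)}(t)$. The expansion
\[
i\kappa re^{i\kappa x_3}=\sum_{n\ge1}i^n(2n+1)j_n(\kappa r)P_n'(\widehat x_3)
\]
and the Wronskian relation $tj_n\zeta_n'-(tj_n)'\zeta_n=i$ give
\[
E_r=\widehat x_1\sum_{n\ge1}\frac{i^n(2n+1)P_n'(\widehat x_3)}{\kappa^2\big(\zeta_n'(\kappa)+i\eta^{-1}\zeta_n(\kappa)\big)}\qquad\text{on }r=1 .
\]
The same formula holds for $H_r$, with $\widehat x_2$ and $\eta$ in place of $\widehat x_1$ and $\eta^{-1}$. The denominators equal $in(2n-1)!!\,\kappa^{1-n}(1+O(\kappa))$, uniformly in $n$. Hence
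\[
E_r=\widehat x_1(3+O(\kappa)),\qquad H_r=\widehat x_2(3+O(\kappa)),
\]
with remainders estimated in any $C^m(\Sb^2)$ norm. The first two relations in \eqref{div} and the Hodge decomposition on $\Sb^2$ now show that
\[
\kappa^{-1}E_T\longrightarrow-\tfrac{3i}{2}\big(\eta^{-1}\Grad\widehat x_1+\nu\times\Grad\widehat x_2\big)\quad\text{uniformly}.
\]
Let $x^\kappa$ be the point of the lower hemisphere whose first two coordinates equal $-8\kappa/17$. Then $\nu(x^\kappa)\to-\e_3$. Using $H_T=\eta E_T\times\nu$, we find
\begin{equation}\label{limit}
\frac{17}{12\kappa}E(x^\kappa)\to(-1-4i,\,0,\,2),\qquad\frac{17}{12\kappa}H(x^\kappa)\to(0,\,1-4i,\,2).
\end{equation}

Step 2. We find three further normals. For the limiting pair in \eqref{limit}, the vector $\re(E\times\overline H)$ equals $P=(-2,2,15)$, and the form \eqref{Q} equals
\[
(4n_1+n_2)(n_1+4n_2)+2n_3(n_1-n_2)+8i\,n_3(n_1+n_2).
\]
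This form vanishes at
\[
n^0=(0,0,-1),\quad n^1=(-4,4,-9),\quad n^2=(4,-1,0),\quad n^3=(1,-4,0).
\]
The last three vectors are linearly independent, and
\begin{equation}\label{cone}
45\,n^0=5n^1+4n^2+4n^3,\qquad P\cdot n^j<0\quad(j=0,1,2,3).
\end{equation}
The real and imaginary parts of the form define two conics without a common component. By B\'ezout's theorem their four intersections are transversal. They therefore persist, as locally unique real solutions, under small perturbations of the coefficients.

Fix a sufficiently small $\kappa$. Near $x^\kappa$ there are then continuous real vector fields $n^j(x)$, close to $n^j$, with
\begin{equation}\label{passive}
Q(x,n^j(x))=0,\qquad \re(E\times\overline H)\cdot n^j(x)\le-c\,|n^j(x)|
\end{equation}
for some $c>0$. By local uniqueness, $\nu(x^\kappa)$ is a positive multiple of $n^0(x^\kappa)$. It is therefore a combination of $n^1(x^\kappa)$, $n^2(x^\kappa)$ and $n^3(x^\kappa)$ with positive coefficients.

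Step 3. We construct the scatterers. Take Cartesian coordinates $y$ centered at $x^\kappa$, with third axis in the direction $-P$. By \eqref{cone}, the ball is locally given by $y_3<f_0(y')$. For $j=1,2,3$, the field $n^j$ is a positive multiple of $(-g_j(y),1)$ with $g_j$ continuous. By Step 2, $\nabla f_0(0)$ is interior to the triangle with vertices $g_j(0)$.

For each function $f$ provided by Lemma \ref{baire}, replace the graph of $f_0$ over $\omega$ by that of $f$. If $\omega$ is small, this yields a Lipschitz domain $D_f$ that is homeomorphic to a ball, has connected exterior and contains the center of the original ball.

Almost everywhere on the new part of $\PD D_f$, the normal $\nu$ is a positive multiple of some $n^j(x)$. The first relation in \eqref{passive} says that $E_T$ and $\nu\times H$ are linearly dependent. The second says that $\re\big(\overline{E_T}\cdot(\nu\times H)\big)\ge c$. As the fields are bounded there, $|E_T|$ is bounded below. Hence $\nu\times H=\eta_fE_T$ with a bounded measurable function $\eta_f$ whose real part has a positive lower bound. Put $\eta_f=\eta$ on the rest of $\PD D_f$.

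Then $(D_f,\kappa\eta_f)$ is a scatterer, and the fields of the ball solve \eqref{maxwell}--\eqref{bc} for it. All these scatterers therefore have the far-field pattern of the ball.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AR} G. Alessandrini and L. Rondi, Determining a sound-soft polyhedral scatterer by a single far-field measurement, Proc. Amer. Math. Soc. 133 (2005), 1685--1691.

\bibitem{BF} A. Bressan and F. Flores, On total differential inclusions, Rend. Sem. Mat. Univ. Padova 92 (1994), 9--16.

\bibitem{CCM} F. Cakoni, D. Colton and P. Monk, The electromagnetic inverse-scattering problem for partly coated Lipschitz domains, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 661--682.

\bibitem{doCarmo} M. P. do Carmo, \emph{Differential Geometry of Curves and Surfaces}, Prentice-Hall, 1976.

\bibitem{CY} J. Cheng and M. Yamamoto, Uniqueness in an inverse scattering problem within non-trapping polygonal obstacles with at most two incoming waves, Inverse Problems 19 (2003), 1361--1384.

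\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{DLT} H. Diao, H. Liu and L. Tao, Geometric rigidity and flexibility in inverse obstacle scattering from a single far-field pattern, arXiv:2612.39303.

\bibitem{DLT2} H. Diao, H. Liu and L. Tao, Stably determining a generalised impedance obstacle from a single far-field pattern, arXiv:2604.12835.

\bibitem{DLZZ} H. Diao, H. Liu, L. Zhang and J. Zou, Unique continuation from a generalized impedance edge-corner for Maxwell's system and applications to inverse problems, Inverse Problems 37 (2021), 035004.

\bibitem{DL} J. B. Diaz and G. S. S. Ludford, Reflection principles for linear elliptic second order partial differential equations with constant coefficients, Ann. Mat. Pura Appl. 39 (1955), 87--95.

\bibitem{HNS} N. Honda, G. Nakamura and M. Sini, Analytic extension and reconstruction of obstacles from few measurements for elliptic second order operators, Math. Ann. 355 (2013), 401--427.

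\bibitem{HV} G.-H. Hu and M. Vashisth, Uniqueness to inverse acoustic scattering from coated polygonal obstacles with a single incoming wave, arXiv:2005.04676.

\bibitem{HVY} G.-H. Hu, M. Vashisth and J. Yang, Inverse time-harmonic electromagnetic scattering from coated polyhedral scatterers with a single far-field pattern, arXiv:2004.04392.

\bibitem{KS} S. Kusiak and J. Sylvester, The scattering support, Comm. Pure Appl. Math. 56 (2003), 1525--1548.

\bibitem{Liu} H. Liu, A global uniqueness for formally determined inverse electromagnetic obstacle scattering, Inverse Problems 24 (2008), 035018.

\bibitem{LYZ} H. Liu, M. Yamamoto and J. Zou, Reflection principle for the Maxwell equations and its application to inverse electromagnetic scattering, Inverse Problems 23 (2007), 2357--2366.

\bibitem{Monk} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, 2003.

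\bibitem{Wilcox} C. H. Wilcox, An expansion theorem for electromagnetic fields, Comm. Pure Appl. Math. 9 (1956), 115--134.

\bibitem{WY} C. Wu and J. Yang, Nonuniqueness in inverse scattering from a single plane wave: I. Schiffer's problem, arXiv:2612.38266.

\end{thebibliography}
\end{document}
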